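# Fluctuation-dissipation plot of a spherical spin glass: no regular approach to a curved limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The susceptibility of an aging spin glass, plotted against its autocorrelation, is expected to tend to a curve whose slope gives Parisi's order parameter. We test this on the exact dynamical equations of mixed spherical models quenched to a positive temperature, without postulating a separation of time scales. A finite-time inequality bounds the heat exchanged between time scales by the drift of the plot. If relaxation is monotone and the plot settles regularly on a concave limit, however slowly, the limit must be a broken line with finitely many effective temperatures. For models with full replica symmetry breaking, the same conditions force aging to stop: the Parisi curve is not reached, and the correlation at large waiting times stays on the equilibrium branch.

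---

At equilibrium, the fluctuation-dissipation theorem (FDT) [1] fixes the response of a system from its spontaneous noise. A spin glass quenched below its transition temperature ages instead of equilibrating, and this link is lost. What replaces it is described by plotting the susceptibility $\chi(t,s)$ against the autocorrelation $C(t,s)$, where $s$ is the waiting time and $t>s$. The slope of this FD plot is $-X/T$, and $T/X$ acts as an effective temperature [2].

Mean-field theory predicts that the plot tends to a limit independent of age. With one aging time scale, the limit consists of two straight segments [3]. With full replica symmetry breaking (RSB), it should be curved, with a continuum of time scales and with $X$ equal to Parisi's function $x(q)$ [4–6]. Hérisson and Ocio [7] measured the plot in CdCr$_{1.7}$In$_{0.3}$S$_4$ and extrapolated it to infinite age by a scaling procedure, in order to approach $x(q)$. The most complete form of the theory is the recent zero-temperature phase diagram of mixed spherical models [8], which has phases with one, two and continuously many effective temperatures.

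The continuous solutions are obtained by dropping time derivatives and postulating an ultrametric separation of time scales. Whether the full equations approach them has remained open. Numerical studies of several mean-field models find a persistent memory of early times [9–11], which these solutions lack.

Here we prove that a curved limit cannot be approached regularly in any mixed spherical model at $T>0$. We use two known ideas: the comparison of correlations among three times [4], and the flow of heat between different effective temperatures, which should leave one temperature per time scale [2,12]. The new element is an inequality for this flow that holds at finite times and needs no stationarity.

The model has $N$ real spins with $\sum_i\sigma_i^2=N$ and a Gaussian energy of covariance $N\xi(\sigma\cdot\sigma'/N)$. The polynomial $\xi$ has nonnegative coefficients, no constant or linear term, and degree at least three. Put $h=\xi''$ and $g=h^{-1/2}$, so that $h$ and $h'$ are positive on $(0,1]$. Langevin dynamics at temperature $T>0$ starts from a random configuration. For $N\to\infty$, the impulse response $R$ and the correlation $C$ obey [3,13]

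$$\partial_tR(t,s)=-\mu(t)R(t,s)+\int_s^t\Sigma(t,u)R(u,s)\,du,\tag{1}$$

$$\partial_tC(t,s)=-\mu(t)C(t,s)+\int_0^t\Sigma(t,u)C(u,s)\,du+\int_0^s\xi'(C(t,u))R(s,u)\,du+2TR(s,t).\tag{2}$$

Here $\Sigma=h(C)R$, $R(s^+,s)=C(s,s)=1$, and

$$\mu(t)=T+\int_0^t[\xi'(C)+Ch(C)](t,u)\,R(t,u)\,du .$$

The function $C$ is symmetric, $R$ is causal, and (2) holds for either order of the times. One has $0\le C\le1$ and $R\ge0$ [14]. The adjoint of (1) is

$$\partial_sR(t,s)=\mu(s)R(t,s)-\int_s^tR(t,u)\Sigma(u,s)\,du.\tag{3}$$

If $g$ is concave on $[0,1]$ and $T<T_c=\sqrt{h(0)}$, the equilibrium phase has full RSB [15]. Then $x(q)=-Tg'(q)$ below the Edwards–Anderson parameter $q_{EA}$, which solves $1-q_{EA}=Tg(q_{EA})$. The predicted aging curve is $\chi=g(C)$ for $0<C<q_{EA}$. An example is $\xi=q^2/2+\lambda q^4$ with $0<\lambda\le1/24$.

Let $\chi(t,s)=\int_s^tR(t,u)\,du$. The FD plot at time $t$ is the function $S_t$ with $\chi(t,s)=S_t(C(t,s))$, continued as a constant below $C(t,0)$. Large waiting times explore the correlations between 1 and

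$$c_*=\lim_{s\to\infty}\lim_{t\to\infty}C(t,s).$$

Weak ergodicity breaking means $c_*=0$. With $\|\cdot\|$ the maximum over $[0,1]$, we call a solution *regular* if it has three properties.

(i) Relaxation is monotone. For large $t$ and $0\le s<t$, we have $\partial_sC>0$, $\partial_tC\le0$ and $\partial_tR\le0$.

(ii) The plot has a limit, $\|S_t-S_\infty\|\to0$, and $S_\infty$ is concave on $[c_*,1]$.

(iii) At least one of the following holds.

- (a) For each $c>c_*$, $S_t$ is concave on $[c,1]$ at large $t$. For some $p\ge1$, the sums $\sum_j\|S_{t_{j+1}}-S_{t_j}\|^p$ are uniformly bounded over increasing sequences of large times.
- (b) $\|S_t-S_\infty\|=O(t^{-\gamma})$ for some $\gamma>0$.

Property (ii) is part of the conjecture under test, since $x(q)$ is nondecreasing. Condition (a) imposes no rate of convergence, so it allows the logarithmic slowness associated with ultrametricity [16]. Its sums are bounded, with $p=2$, whenever $X$ is bounded and each point of the plot drifts in one direction. Indeed, the areas between successive plots then have a finite sum, and each squared distance is at most a constant times such an area.

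**Theorem.** *For a regular solution, $S_\infty$ is a broken line on $[c_*,1]$. It consists of the FDT segment and at most $n+1$ aging segments, where $n$ is the number of sign changes of $g''$ in $(0,1)$. If $g$ is concave and $T<T_c$, there is no aging segment, and*

$$c_*\ge q_{EA},\qquad \lim_{s\to\infty}\ \sup_{t\ge s}\,|T\chi(t,s)+C(t,s)-1|=0.\tag{4}$$

We first derive the finite-time inequality and then apply it to the limit. Throughout, times are large, and $K$ and $\kappa$ denote large and small positive constants independent of them.

By (ii), $\chi$ and $\mu$ are bounded, and by (i) so is $R$. Equations (1)–(3) then bound the first derivatives of $C$, $R$ and $\chi$. They also bound $\int|\partial_tR(t,u)|\,du$, and hence $\dot\mu$. One more differentiation bounds $\partial_t^2$ and $\partial_s^2$ of $C$ and $\chi$. At short lags, $\chi$ and $(1-C)/T$ both equal $t-s+O((t-s)^2)$. Thus $c_*<1$, and $S_t$ and $S_\infty$ have slope $-1/T$ at $C=1$.

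We compare the plots with a *reference curve* $S$. It is continuous and nonincreasing on $[0,1]$ and concave on some $[c_-,1]$, with $S(1)=0$ and $S'(1)=-1/T$. Write $\nu=-dS$ and $\nu_t=-dS_t$. On $[c_-,1]$, the density $\theta$ of $\nu$ is nondecreasing and at most $1/T$.

For a pair $s<t$, or the interval $[s,t]$, we call $c=C(t,s)$ its *level*. Unless stated otherwise, levels lie in a fixed compact interval $J\subset(c_-,1)$. Choose $\tau_0>0$ so small that $t-s\ge2\tau_0$ for all such pairs, and that shifting their times by at most $\tau_0$ keeps $C$ above $c_-$. Set

$$\omega=\sup_{s\le u\le t+\tau_0}\|S_u-S\|.$$

Integration by parts shows that replacing $\nu_u$ by $\nu$, in the integral of a function of bounded variation, costs $O(\omega)$. In particular $\mu(u)=\mu_S+O(\omega)$, where $\mu_S=T+\int[\xi'(a)+ah(a)]\,\nu(da)$.

The correlations with a third time $u$ define two profiles:

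- $b_+(a)=C(s,u)$, where $u\le t$ solves $C(t,u)=a$. We set $b_+(a)=a$ for $a<C(t,0)$.
- $b_-(a)=C(t,u)$, where $u\le s$ solves $C(s,u)=a$. We set $b_-(a)=\min\{a,C(t,0)\}$ for $a<C(s,0)$.

By (i), $b_+$ increases up to $a=c$ and then decreases, while $b_-$ is nondecreasing. The region $b_-(a)<y<b_+(a)$ is the union of

$$\Delta=\{a>c,\ c<y<b_+(a)\},\qquad \Omega=\{a<c,\ a<y<b_+(a)\},$$

and the mirror image of $\Omega$ in the diagonal.

Let $u^*\in(s,t)$ solve $C(t,u^*)=C(u^*,s)$, and call this common value $c+w$. The *width* $w$ measures the departure from ultrametricity. The region $\Delta$ contains the square $(c,c+w)^2$, and each of its points has a coordinate at most $c+w$.

Three identities follow, none of which uses concavity or $c\in J$. Define

$$\Psi(c)=\frac1{S(c)}-\mu_S+\int_c^1h\,d\nu .$$

On $(c_-,1)$ it satisfies

$$\Psi'=-k\,\phi,\qquad \phi=S-g,\qquad k=\theta h\,(S+g)/S^2 .\tag{5}$$

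Integrating (1) over its second time gives $\partial_t\chi=1-\mu\chi+\int_s^t\Sigma(t,u)\chi(u,s)\,du$. The integral equals $\int_c^1h(a)S(b_+(a))\,\nu(da)+O(\omega)$, so

$$S(c)\Psi(c)=\partial_t\chi+\iint_\Delta h(a)\,\nu(da)\nu(dy)+O(\omega).\tag{6}$$

Next add (1) and (3) and integrate in the same way. Up to $O(\omega)$, this gives

$$\partial_t\chi-R=\int_c^1\nu(da)\int_{b_+(a)}^1[h(a)-h(y)]\,\nu(dy).$$

The same integral over the whole square $(c,1)^2$ vanishes by antisymmetry. Hence

$$\partial_t\chi-R=-\iint_\Delta[h(a)-h(y)]\,\nu(da)\nu(dy)+O(\omega).\tag{7}$$

Finally, subtract from (2) the same equation with $t$ and $s$ exchanged. With $F(a,b)=h(a)b-\xi'(b)$, the memory terms become $\int F(a,b_+)\,d\nu_t-\int F(a,b_-)\,d\nu_s$. Since $\partial_bF=h(a)-h(b)$,

$$(\partial_t-\partial_s)C+2TR=\int_0^1\nu(da)\int_{b_-(a)}^{b_+(a)}[h(a)-h(y)]\,dy+O(\omega).\tag{8}$$

In (8), $\Omega$ and its mirror image together contribute

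$$\Gamma=\iint_\Omega[h(y)-h(a)]\,[da\,\nu(dy)-\nu(da)\,dy].$$

The part with $a\ge c_-$ is nonnegative, because $h$ and $\theta$ are both nondecreasing. Therefore $\Gamma\ge-K(L+\omega)$, where

$$L=\int_0^{c_-}[b_+(a)-a]\,\nu_t(da)=\int_{C(t,u)<c_-}[C(s,u)-C(t,u)]\,R(t,u)\,du .\tag{9}$$

To control the time derivatives, consider $U=\chi+\theta(c)C$ with $\theta(c)$ held fixed. The curve $S$ lies below its tangent at $c$. Shifting either time by $\tau$, with $|\tau|\le\tau_0$, therefore raises $U$ by at most $2\omega$. Since $U$ has bounded second derivatives in each time, taking $\tau=\pm\sqrt\omega$ gives

$$\partial_t\chi=\theta(c)|\partial_tC|+O(\sqrt\omega),\qquad R=\theta(c)\,\partial_sC+O(\sqrt\omega).\tag{10}$$

Suppose now that $\theta\ge\kappa$ on $J$. The section of $\Delta$ at height $y$ is an interval $(c,a(y))$ that shrinks as $y$ grows. Let

$$m(y)=\int_c^{a(y)}[h(a)-h(y)]\,\nu(da)=\nu\big((c,a(y))\big)\,[\bar h(y)-h(y)],$$

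where $\bar h(y)$ is the mean of $h$ over the section. This mean is nonincreasing in $y$. Hence $\bar h-h$ changes sign once, from positive to negative, at some $y^*\in(c,1)$, and $|\bar h(y)-h(y)|\ge\kappa|y-y^*|$.

Put $\theta^*=\theta(y^*)$, multiply (8) by $\theta^*$, and add (7). By (10), the left side is

$$-[\theta^*-\theta(c)]\,|\partial_tC|-\big\{\theta^*[1-T\theta(c)]+\theta(c)[1-T\theta^*]\big\}\,\partial_sC+O(\sqrt\omega).$$

Both explicit terms are nonpositive, since $\theta(c)\le\theta^*\le1/T$. We obtain the central inequality

$$\int_c^1[\theta^*-\theta(y)]\,m(y)\,dy\le K\epsilon,\qquad \epsilon=\sqrt\omega+L.\tag{11}$$

Its integrand is nonnegative everywhere, because both factors change sign at $y^*$.

We need two consequences. For $c<y<c+w$, the section has $\nu$-mass at least $\kappa w$. Thus (11) gives

$$\int_c^{c+w}|y-y^*|\,|\theta(y)-\theta^*|\,dy\le K\epsilon/w .$$

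Take $0<v\le w$. If $\theta(c+3v/4)$ exceeds $\theta^*$, the integrand on $[c+7v/8,c+v]$ is at least $v/8$ times the excess. The interval $[c,c+v/8]$ treats a deficit at $c+v/4$ in the same way. Therefore

$$\theta(c+3v/4)-\theta(c+v/4)\le K\epsilon/v^3,\qquad 0<v\le w.\tag{12}$$

Second, the integral in (6) lies between $\kappa w^2$ and $Kw$. Also $|\partial_tC|\le K\sqrt w$. For small $w$ this holds because $t-\sqrt w>u^*$, so that $C(t-\sqrt w,s)-C(t,s)\le w$, while $\partial_t^2C$ is bounded. With (10), we get

$$\kappa w^2-K\epsilon\le\Psi(c)\le K(\sqrt w+\epsilon).\tag{13}$$

We now pass to the limit, taking $S=S_\infty$ and $c_-=c_*$. As $s\to\infty$, we have $\omega\to0$. For each $a<c_*$, also $b_\pm(a)\to a$ uniformly in $t$. The reason is that the time $u$ defining these profiles stays bounded, and $C(s,u)$ converges uniformly on bounded sets of $u$. Hence $L\to0$ and $\epsilon\to0$. Every level above $c_*$ is attained at all large $t$, with $s\to\infty$. Equations (6) and (10) then give $\Psi\ge0$ on $(c_*,1)$.

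Moreover, $\Psi(c_*)=0$. To see this, fix a large $s$ and let $t\to\infty$ along times at which $\partial_t\chi\to0$. Such times exist because $\chi$ is bounded. For every intermediate $u_1$, monotonicity gives $c+w\le\max\{C(t,u_1),C(u_1,s)\}$. Thus $\limsup(c+w)\le c_*$, while $c\to C(\infty,s)$. The integral in (6) is therefore at most $K\nu([C(\infty,s),c_*])+o(1)$. Letting $s\to\infty$ proves the claim, since $S_\infty$ is continuous.

The limit has no flat part above $c_*$. Suppose that $\theta=0$ on a maximal interval $(c_*,q)$. By (5), $\Psi=0$ there. At a level $c$ in this interval, (6) and (10) show that the $\nu\otimes\nu$ mass of $\Delta$ tends to zero. So $\limsup b_+(a)\le q$ for each $a>q$.

By (10), $R\to0$, and the left side of (8) is $-|\partial_tC|-\partial_sC+o(1)$. The right side is at least

$$\int_q^1[h(a)-h(q)]\,[\min\{b_+(a),q\}-b_-(a)]\,\nu(da)-o(1).$$

Since $b_-\le c\le b_+$ here, we get $\partial_tC\to0$ and $b_\pm\to c$ in $\nu$-measure on $(q,1)$. Equation (2) then becomes

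$$\mu_Sc=c\int_q^1h\,d\nu+S(q)\,\xi'(c)+\int_0^{c_*}[\xi'(a)+ah(a)]\,\nu(da)$$

for all $c\in(c_*,q)$. This would make $\xi'$ affine, which is false.

So $\theta>0$ on $(c_*,1)$, and (12) and (13) apply. Near a point where $\Psi>0$, the width stays bounded below by (13), and (12) makes $\theta$ locally constant. Thus $S_\infty$ is affine on each component of $\{\Psi>0\}$.

If instead $\Psi$ vanishes on an interval, (5) gives $S_\infty=g$ there. This is the Parisi curve, and the main step is to exclude it. The function $g$ is analytic and not affine, and $S_\infty$ is concave. We may therefore choose $J=[c_1,c_2]$ in that interval with $g''\le-\kappa$ on $J$. By (13), all pairs with level in $J$ have $w\le\delta_0$, where $\delta_0$ is as small as we like once $s$ is large.

From now on, fix $c_-\in(c_*,c_1)$. Property (iii) provides a bounded nondecreasing function $W$ and, for each such pair, a reference curve with

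$$\omega^p\le W(t)-W(s).$$

In case (a), take $S=S_t$ and $W(t)=W_0(t)+W_0(t+\tau_0)$, where $W_0(t)$ is the supremum of the sums in (a) over times up to $t$. In case (b), take $S=S_\infty$, $p=\max\{1,2/\gamma\}$ and $W(t)=-K/t$. These curves are concave on $[c_-,1]$ and close to $S_\infty$, so $\theta\ge\kappa$ on $J$ for all of them.

Take a late interval $I_0=[s_0,t_0]$ at level $c_1$, and let $C(t_0,u_0)=c_-$. For pairs inside $I_0$, the integral (9) involves only $u<u_0$, and there $R(t,u)\le R(s_0,u)$. The function

$$V(t)=W(t)-\int_0^{u_0}C(t,u)R(s_0,u)\,du$$

is nondecreasing on $I_0$. Its total increase is at most $K$, independently of $I_0$, and

$$\epsilon\le K\,[V(t)-V(s)]^{1/(2p)}.\tag{14}$$

A small value of (14) forces the widths down, in the following sense. Let $\delta$ be small and $c''\le c_2$. Consider a pair $(t,s)$ in $I_0$, at level $c$, and the pairs $(t,s')$ with levels in $[c,c'']$. *If all these pairs have $w\le\delta$, and the right side of (14) is at most $\delta^{50}$, then those with levels in $[c+\rho,c''-\rho]$ have $w\le\delta/64$, where $\rho=K\delta^{1/6}$.*

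To prove this, use the reference curve of $(t,s)$ for all these pairs. Put $\eta=\delta^5$, so that $\epsilon\le\eta^{10}$. By (13), $-\eta\le\Psi\le K\sqrt\delta$ on $[c,c'']$. Let $Q$ be a component of $\{\Psi>\eta\}$ in this range. At its levels, (13) gives $w\ge v=\kappa\eta^2$.

Apart from its lowest piece, of length $v/4$, the interval $Q$ is covered by at most $K/v$ of the windows in (12). Over these, $\theta$ increases by at most $K\epsilon/v^4\le K\eta^2$ in total. Hence $S$ is within $K\eta^2$ of an affine function on all of $Q$. Equivalently, $\phi$ is within $K\eta^2$ of a function $\tilde\phi$ with $\tilde\phi''=-g''\ge\kappa$.

Integrating the second difference of $\tilde\phi$ with step $|Q|/3$ gives $\int_Q|\tilde\phi|\ge\kappa|Q|^3$. On the other hand, $\tilde\phi$ changes sign at most twice, and $\kappa\le k\le K$ in (5). Integrating (5) between the sign changes gives $\int_Q|\tilde\phi|\le K\sqrt\delta$. Thus $|Q|\le K\delta^{1/6}$.

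Choose the constant in $\rho$ large. If $Q=(q_1,q_2)$ meets $[c+\rho,c''-\rho]$, it then lies at distance at least $\rho/2$ from both ends of the range, and $\Psi(q_1)=\Psi(q_2)=\eta$. We must have $\phi(q_2)\le K\sqrt\eta$. Otherwise, since $\phi$ is Lipschitz, (5) would drive $\Psi$ below $-\eta$ just above $q_2$.

At a point $q_0$ where $\Psi$ is largest in $Q$, we have $\phi(q_0)=0$. Convexity of $\tilde\phi$ then gives $\phi\le K\sqrt\eta$ on $[q_0,q_2]$, and so $\Psi(q_0)\le K\sqrt\eta$. By (13), $w\le K\eta^{1/4}\le\delta/64$, as claimed.

This improvement can be iterated. Call an interval *$\delta$-thin up to $c''$* if every pair inside it with level at most $c''$ has $w\le\delta$. The interval $I_0$ is $\delta_0$-thin up to $c_2$.

Suppose that $I\subset I_0$ has level $c'$ and is $\delta$-thin up to $c''$. Cutting it at $u^*$ gives two intervals of level at most $c'+\delta$. After $r=\lceil\delta^{-1/2}\rceil$ rounds there are $2^r$ intervals, each of level at most $c'+2\sqrt\delta$. On one of them, $[s,t]$, the increase of $V$ is at most $K2^{-r}$. For small $\delta$, the right side of (14) is then below $\delta^{50}$.

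Let $c$ be the level of $[s,t]$, and let $I'=[s',t]$ be the subinterval of level $c+\delta+\rho$. It lies after the cutting point $u^*$ of $[s,t]$, so every $t'\in I'$ has $C(t',s)\le c+\delta$. Applying the preceding statement to each pair $(t',s)$ shows that $I'$ is $\delta/64$-thin up to $c''-\rho$.

In this step, the two levels $c'$ and $c''$ approach each other by at most $K\delta^{1/6}$. That amount is halved at each repetition. For small $\delta_0$, the procedure therefore continues indefinitely. The finite interval $I_0$ then contains $2^r$ nonoverlapping intervals of duration at least $2\tau_0$, for arbitrarily large $r$. This is impossible, so $\Psi$ vanishes on no interval.

It remains to count the components of $\{\Psi>0\}$ for $S=S_\infty$. The one adjacent to $C=1$ is the FDT segment. Any other component $(q_1,q_2)$ has $\Psi=0$ at both ends, and a maximum at some $q_0$. Since $\Psi\ge0$, Eq. (5) gives $\phi(q_0)=\phi(q_2)=0$, with $\phi>0$ somewhere in between. On the component $\phi''=-g''$, so $g''>0$ somewhere in it.

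If $q_1>c_*$, then also $\phi(q_1)=0$, with $\phi<0$ somewhere in $(q_1,q_0)$. In that case $g''$ takes both signs in the component. There are thus at most $n+1$ aging components. Their union with the FDT segment is dense, so $S_\infty$ is a broken line.

If $g$ is concave, there is no aging component, and $S_\infty(c)=(1-c)/T$ on $[c_*,1]$. This gives the second statement in (4). Since $\Psi(c_*)=0$ and $\Psi>0$ above $c_*$, Eq. (5) implies $\phi(c_*)\le0$. For $T<T_c$, the convex function $(1-c)/T-g(c)$ is positive at 0 and negative at 1, and its only zero is $q_{EA}$. Hence $c_*\ge q_{EA}$, and the theorem is proved.

The proof shows what the asymptotic equations miss. The left side of (11) plays the role of the heat passed from slow, hot modes to fast, cold ones during one decorrelation. It vanishes in the ultrametric limit $w\to0$, which is why the Parisi curve solves those equations. But it vanishes only as a power of $w$, whereas the number of fast decorrelations within one slow one grows exponentially in $1/w$. A plot that settles regularly cannot sustain the total.

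The result has limits. We have not derived (i)–(iii) from the equations. What is established without further assumption is an alternative: either the limit is a broken line, or one of these three properties fails. Each of them can be examined by numerical integration. The proof also does not cover Ising or short-range systems. Nor does it cover $T=0$, the case of Ref. [8], where the limiting plot jumps at $C=1$. It does exclude a regular approach to the positive-temperature counterparts of all the phases with a continuous branch found there.

The scaling form of Ref. [7] has corrections that decay as a power of the age, the type of approach described by (b). The compound studied there is not a spherical model, and the theorem does not invalidate the measurements. It shows that no mixed spherical model with monotone relaxation reaches a curved concave limit in that way. The conclusion $c_*\ge q_{EA}$ is in line with the remanent correlation, growing with the waiting time, that is observed in other mean-field models [9,11].

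In conclusion, a finite-time inequality restricts the long-time FD plot of every regular solution of a mixed spherical spin glass to finitely many effective temperatures. In the full-RSB models, where the identification $X=x(q)$ was expected to be exact, regular aging must stop. Proving the regularity properties, and extending (11) to the Sherrington–Kirkpatrick model, are the next steps.

---

[1] H. B. Callen and T. A. Welton, Phys. Rev. **83**, 34 (1951).

[2] L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[3] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).

[4] L. F. Cugliandolo and J. Kurchan, J. Phys. A **27**, 5749 (1994).

[5] S. Franz and M. Mézard, Physica A **210**, 48 (1994).

[6] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998).

[7] D. Hérisson and M. Ocio, Phys. Rev. Lett. **88**, 257202 (2002); see also cond-mat/0403112.

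[8] J. Lang, V. Citro, L. Leuzzi and F. Ricci-Tersenghi, arXiv:2608.20623 (2026).

[9] M. Bernaschi, A. Billoire, A. Maiorano, G. Parisi and F. Ricci-Tersenghi, Proc. Natl. Acad. Sci. USA **117**, 17522 (2020).

[10] G. Folena and F. Zamponi, SciPost Phys. **15**, 109 (2023).

[11] V. Citro and F. Ricci-Tersenghi, Phys. Rev. Lett. **135**, 247102 (2025); J. Lang, S. Sachdev and S. Diehl, *ibid.* **135**, 247101 (2025).

[12] J. Kurchan, SciPost Phys. Core **6**, 001 (2023).

[13] A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92**, 257 (1993); G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **136**, 619 (2006).

[14] A. Dembo, A. Guionnet and C. Mazza, J. Stat. Phys. **126**, 781 (2007).

[15] Th. M. Nieuwenhuizen, Phys. Rev. Lett. **74**, 4289 (1995); A. Crisanti and L. Leuzzi, *ibid.* **93**, 217203 (2004).

[16] L. Berthier, J.-L. Barrat and J. Kurchan, cond-mat/0006161 (2000).
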